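\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\oM}{\overline{\mathcal M}}\newcommand{\oY}{\overline Y}
\newcommand{\ii}{\mathrm i}\newcommand{\ct}{\mathrm{ct}}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\im}{Im}

\title[Masur--Veech volumes via the Abel--Jacobi map]
{Masur--Veech volumes and intersection theory via the Abel--Jacobi map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

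\begin{abstract}
We give a short direct proof of the formula of Chen, M\"oller, Sauvaget
and Zagier that expresses the Masur--Veech volume of any stratum of
Abelian differentials as an intersection number. Integration by parts
turns the relative period part of the volume form into a determinant of
theta classes, and a dimension count turns this determinant into
$\psi$-classes. The proof uses neither recursions for volumes nor counts
of torus covers, and it applies to each connected component separately.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The volume of a moduli space is expected to be an intersection number
when its volume form is a product of curvature forms. This happens for
Abelian differentials with a single zero, where the Masur--Veech form is
proportional to the top power of the curvature of the area metric. With
several zeros that power vanishes, since the area does not depend on the
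relative periods. Chen, M\"oller, Sauvaget and Zagier (\cite{CMSZ})
discovered that an intersection formula holds nonetheless. The purpose of
this paper is to derive their formula directly from the volume form.

Let $g,n\geq1$ and let $\mu=(m_1,\dots,m_n)$ consist of non-negative
integers with sum $2g-2$. The stratum $\Omega\mathcal M_{g,n}(\mu)$
parameterizes pointed curves $(X,z_1,\dots,z_n)$ with a differential
$\omega$ of divisor $\sum m_iz_i$. Let $\cH$ be the stratum or one of its
connected components. Let $\nu$ be the Lebesgue measure in period
coordinates for which $H^1(X,\{z_i\};\ZZ+\ii\ZZ)$ has covolume one, and
let $h=\frac\ii2\int_X\omega\wedge\overline\omega$ be the area. In the
normalization of \cite{EMZ} and \cite{CMSZ}, the Masur--Veech volume is
\[
\vol(\cH)=2(2g-1+n)\,\nu\bigl(\cH\cap\{h\leq1\}\bigr).
\]
We write $\EE$ for the Hodge bundle on $\oM_{g,n}$ and $P$ for the bundle
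of lines in $\EE$. The closure $\oY$ of $Y=\cH/\CC^*$ in $P$ is the
incidence variety compactification. We set $\xi=c_1(\cO(1))$ and
$\psi_i=c_1(\mathcal L_i)$, where $\mathcal L_i$ is the cotangent line at
$z_i$.

\begin{Thm}[{\cite[Theorem 1.1]{CMSZ}}]\label{thm:main}
For every $1\leq i\leq n$,
\begin{align*}
\vol(\cH)&=-\frac{2(2\pi\ii)^{2g}}{(2g-3+n)!}
 \int_{\oY}\xi^{2g-2}\prod_{j=1}^n\psi_j\\
&=\frac{2(2\pi\ii)^{2g}}{(2g-3+n)!}\cdot\frac1{m_i+1}
 \int_{\oY}\xi^{2g-1}\prod_{j\neq i}\psi_j\,.
\end{align*}
\end{Thm}

We obtain this from a second formula for the volume. Let $V\subset\QQ^n$
be the subspace of vectors with sum zero. For a boundary divisor $\delta$
of $\oM_{g,n}$ defined by a separating node, choose one side of the node
and let $\ell_\delta(c)$ be the sum of the $c_i$ over the markings on that
side. Define two symmetric bilinear forms on $V$, with values in
$H^2(\oM_{g,n},\QQ)$, by
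\begin{equation}\label{eq:theta}
\Psi(c,c')=\sum_{i=1}^nc_ic_i'\,\psi_i\,,\qquad
\theta(c,c')=\Psi(c,c')-\sum_\delta\ell_\delta(c)\ell_\delta(c')\,\delta\,.
\end{equation}
Their determinants are taken in the basis $e_j-e_n$, $1\le j<n$, and are
equal to $1$ if $n=1$. On curves of compact type, $\frac12\theta(c,c)$ is
the pullback of the theta class by the Abel--Jacobi section $\sum c_iz_i$.

\begin{Thm}\label{thm:det}
The Masur--Veech volume is given by
\[
\vol(\cH)=\frac{2(2\pi\ii)^{2g}}{(2g-2+n)!}\int_{\oY}\xi^{2g-1}\det\theta\,.
\]
\end{Thm}

The idea is as follows. A relative period of $\omega$ is the component
along $\omega$ of a point of the Jacobian. The volume form contains a top
degree form in the projectivized absolute periods, so we can integrate by
parts in these periods. This has the effect of averaging over all
directions $\omega$. By Wick's rule for anticommuting variables the
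average is a determinant, and the factorial in Theorem~\ref{thm:det} comes
from the moments of a sphere.

The proof of Theorem~\ref{thm:main} in \cite[Sections 2--5]{CMSZ} is, to
our knowledge, the only earlier one that covers all strata (see \cite{CM}
for a recent survey). It establishes one recursion for the intersection
numbers, using Sauvaget's formula for the classes of strata and Hurwitz
numbers. It establishes another for the volumes, starting from the count
of torus covers in \cite{EO} and using quasimodular forms. It then matches
the two by a summation over trees. None of these three steps is needed
here. Apart from standard complex and algebraic geometry we use Mumford's
relation, Hain's formula for the theta class, and the classical expansion
of periods near a nodal curve. They are stated in Section~\ref{sec:facts}.

For $n=1$ the comparison of the volume form with the curvature form is due
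to Sauvaget (\cite{Sau18}), as is the use of Mumford's relation in this
context. The passage from powers of this curvature form to intersection
numbers was justified by Costantini, M\"oller and Zachhuber (\cite{CMZ})
by means of multi-scale differentials; see also Koziarz and Nguyen
(\cite{KN}) for a Hodge-theoretic approach. The statements for individual
components in \cite[Section 6]{CMSZ} depend on that passage. We replace it
by a short cutoff argument. The equality of the two integrals in
Theorem~\ref{thm:main} is \cite[Proposition 3.2]{CMSZ}. Our proof of this
step follows their idea, which combines a section from \cite{Sau19} with a
dimension count for rational functions, but it does not require the
classification of boundary divisors. We do not revisit the results of
\cite{CMSZ} on recursions, Siegel--Veech constants and large genus limits.

\subsection*{Organization of the paper}
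Section~\ref{sec:form} contains the local computation, which identifies
the volume form up to an exact form. Section~\ref{sec:stokes} shows that
the exact form contributes nothing and proves Theorem~\ref{thm:det}.
Section~\ref{sec:psi} deduces Theorem~\ref{thm:main}.

\subsection*{Conventions}
Both theorems are additive over components, so we assume that $\cH$ is
connected. We put $r=n-1$ and $d=\dim Y=2g-1+r$. We denote by $\Delta$ the
divisor of curves with a non-separating node, and by $P^\ct$ the
complement of its preimage in $P$. Moduli spaces are treated as orbifolds,
and constructions in a chart are averaged over its finite group. Finally
$d^c=\frac{\ii}{4\pi}(\overline\partial-\partial)$, so that
$dd^c=\frac\ii{2\pi}\partial\overline\partial$.

\section{The volume form via the Abel--Jacobi map}\label{sec:form}

In this section we pull the volume form back from a homogeneous space and
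simplify it there.

\subsection{Invariant forms}

Near a point of $P^\ct$ choose a symplectic basis $(A_l,B_l)$ of
$H_1(X,\ZZ)$ and paths from $z_n$ to $z_1,\dots,z_r$. Let
$\omega_1,\dots,\omega_g$ be the differentials dual to the $A_l$ and let
$\tau$ be their matrix of $B$-periods. Write $\omega=\sum a_l\omega_l$ and
$w_j=\int_{z_n}^{z_j}(\omega_1,\dots,\omega_g)^T$. This defines a local
holomorphic map $(\tau,[a],w_1,\dots,w_r)$ to
\[
\cD=\mathbb H_g\times\PP^{g-1}\times(\CC^g)^r,
\]
where $\mathbb H_g$ is the Siegel upper half-space. On $\cD$ we write
\[
b=\tau a,\qquad x=(a,b)\in\CC^{2g},\qquad
w_j=p_j+\tau q_j\quad\text{with }p_j,q_j\in\RR^g.
\]
Thus $x$ is the vector of absolute periods of $\omega$, the relative
periods are $a\cdot p_j+b\cdot q_j$, and the area is
\[
h=\tfrac\ii2(a\cdot\overline b-b\cdot\overline a)=a^T(\im\tau)\,\overline a\,.
\]

The group $G=\mathrm{Sp}_{2g}(\RR)\ltimes(\RR^{2g})^r$ acts
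holomorphically on $\cD$ in the usual way. The first factor acts linearly
on the vectors $(p_j,q_j)$, and dually on $x$ and on the graph of $\tau$.
The second factor translates the $(p_j,q_j)$. The action is transitive,
because the stabilizer $\mathrm U(g)$ of $\tau$ is transitive on
$\PP^{g-1}$. A change of basis or of paths acts by an element of $G$.
Hence a $G$-invariant form on $\cD$ defines a smooth form on $P^\ct$,
which we denote by the same letter.

With $\eta_j=a\cdot dp_j+b\cdot dq_j$ and
$F=\prod_{j=1}^r\frac\ii2\,\eta_j\wedge\overline\eta_j$, the form $F/h^r$
is invariant. So are the closed forms
\begin{gather*}
\alpha=dd^c\log h,\qquad \Lambda=-dd^c\log\det\im\tau,\\
\Theta_{jk}=\sum_{l=1}^g(dp_{jl}\wedge dq_{kl}+dp_{kl}\wedge dq_{jl}).
\end{gather*}
The form $\alpha$ is the Chern form of $\cO(1)$ for the area metric,
$\Lambda$ is the Siegel K\"ahler form on $\mathbb H_g$, and
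$\frac12\Theta_{jj}$ is known as the Betti form.

Put $\varphi_j=(\im w_j)^T(\im\tau)^{-1}\im w_j$ and
$\zeta_j=dw_j-(d\tau)q_j=dp_j+\tau\,dq_j$. Differentiating
$2\ii\,\partial\varphi_j=2q_j\cdot dw_j-q_j^T(d\tau)q_j$, and expanding
$\zeta_j$ in $dp_j$ and $dq_j$, one finds
\begin{equation}\label{eq:betti}
\Theta_{jj}=4\pi\,dd^c\varphi_j
=\ii\,\zeta_j^T\wedge(\im\tau)^{-1}\overline\zeta_j\,.
\end{equation}
So $\Theta_{jj}$ is semipositive, and positive in the direction of $w_j$.
By polarization all $\Theta_{jk}$ have type $(1,1)$. For fixed $\tau$ the
form $\alpha$ is a Fubini--Study form on $\PP^{g-1}$. Therefore, for a
large constant $C$, the form
\begin{equation}\label{eq:sigma}
\sigma=\alpha+C\Lambda+\sum_{j=1}^r\Theta_{jj}
\end{equation}
is positive at one point of $\cD$. By transitivity $\sigma$ is a K\"ahler
form on $\cD$, and \emph{every invariant form has constant norm with
respect to $\sigma$.}

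\subsection{The Masur--Veech form}

\begin{Prop}\label{prop:form}
We have
\[
\vol(\cH)=\frac{2(2\pi\ii)^{2g}}{(2g-1)!}\int_Y\alpha^{2g-1}\wedge\frac F{h^r}\,.
\]
\end{Prop}

\begin{proof}
The Hermitian form $h$ on $\CC^{2g}$ has determinant $(-1/4)^g$. Hence the
Lebesgue form in $x$ is $(-4)^g(\pi\,dd^ch)^{2g}/(2g)!$. The differential
of the $j$-th relative period is congruent to $\eta_j$ modulo $dx$. Thus
\[
\nu=\frac{(2\pi\ii)^{2g}}{(2g)!}\,(dd^ch)^{2g}\wedge F.
\]
Now $dd^ch=h\alpha+dh\wedge d^c\log h$, and $\alpha^{2g}=0$ because
$\alpha$ depends only on $[x]\in\PP^{2g-1}$. It follows that
\[
\nu=\frac{(2\pi\ii)^{2g}}{(2g-1)!}\;h^{2g+r-1}\,dh\wedge d^c\log h
\wedge\alpha^{2g-1}\wedge\frac F{h^r}\,.
\]
On a fiber of $\cH\to Y$ the form $d^c\log h$ is the angular form of total
mass one. Integration over the part $h\leq1$ of the fiber gives the factor
$1/(2g+r)$, and $2g+r=2g-1+n$.
\end{proof}

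\subsection{Integration by parts}

The next statement is the heart of the proof. It adapts to an indefinite
Hermitian form the classical way of averaging a polynomial over a sphere
by iterating the Laplacian.

\begin{Prop}\label{prop:wick}
There is an invariant form $\gamma$ on $\cD$ such that
\[
\alpha^{2g-1}\wedge\frac F{h^r}
=\frac{(2g-1)!}{(2g-2+n)!}\;\alpha^{2g-1}\wedge\det(\Theta_{jk})+d\gamma\,.
\]
\end{Prop}

\begin{proof}
We regard $F$ as a polynomial of bidegree $(r,r)$ in $(x,\overline x)$,
whose coefficients are constant forms in the $dp_{jl}$ and $dq_{jl}$. The
Laplacian of the Hermitian form $h$ is the invariant operator
\[
L=\frac2\ii\sum_{l=1}^g\Bigl(\frac{\partial^2}{\partial a_l\,\partial\overline b_l}
-\frac{\partial^2}{\partial b_l\,\partial\overline a_l}\Bigr).
\]
It satisfies $L(\frac\ii2\eta_j\wedge\overline\eta_k)=\Theta_{jk}$. By the
Leibniz rule, $L^rF$ is a sum over all ways of pairing the $\eta_j$ with
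the $\overline\eta_k$. Each pairing occurs $r!$ times, and it carries the
sign of the corresponding permutation because one-forms anticommute. Hence
\begin{equation}\label{eq:wick}
L^rF=r!\,\det(\Theta_{jk}).
\end{equation}

For a smooth function $f$ on the open set $\{h>0\}$ of $\PP^{2g-1}$ we have
\begin{equation}\label{eq:trace}
(hLf)\,\alpha^{2g-1}=(2g-1)\,dd^cf\wedge\alpha^{2g-2}.
\end{equation}
To check this at a given point, choose linear coordinates in which the
point is $(1,0,\dots,0)$ and $h=|x_0|^2+\sum_{l>0}\epsilon_l|x_l|^2$ with
$\epsilon_l=\pm1$. At that point
$\alpha=\frac\ii{2\pi}\sum_{l>0}\epsilon_l\,dx_l\wedge d\overline x_l$ and
$Lf=\sum_{l>0}\epsilon_l\,\partial^2f/\partial x_l\partial\overline x_l$,
which gives \eqref{eq:trace}.

The polynomial $F_k=L^{r-k}F$ has bidegree $(k,k)$. Euler's identity gives
$L(h^sF_k)=h^sLF_k+s(s-1+2g+2k)h^{s-1}F_k$. For $s=-k$ this reads
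\[
hL\Bigl(\frac{F_k}{h^k}\Bigr)=\frac{F_{k-1}}{h^{k-1}}-k(2g+k-1)\frac{F_k}{h^k}\,.
\]
Apply \eqref{eq:trace} to the coefficients of $F_k/h^k$. It shows that the
product of the right-hand side with $\alpha^{2g-1}$ is the differential of
the invariant form $(2g-1)\,d^c_x(F_k/h^k)\wedge\alpha^{2g-2}$, where
$d^c_x$ acts on the coefficients. We use this for $k=r,\dots,1$ and
conclude by \eqref{eq:wick}, since
$\prod_{k=1}^rk(2g+k-1)=r!\,(2g-2+n)!/(2g-1)!$.
\end{proof}

\section{Volumes via theta classes}\label{sec:stokes}

In this section we prove Theorem~\ref{thm:det}. The forms above are smooth
on $P^\ct$, so only non-separating nodes require attention.

\subsection{Three known facts}\label{sec:facts}

\emph{Mumford's relation} (\cite[(5.4)]{Mum}) states that
$c(\EE)c(\EE^\vee)=1$ in $H^*(\oM_{g,n},\QQ)$.

\emph{Hain's formula} (\cite{Hai}, see also \cite[Theorem 6]{GZ}) concerns
the symmetric theta class on the universal Jacobian over curves of compact
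type, trivialized along the zero section. For $c\in V\cap\ZZ^n$, its
pullback by the section $\sum c_iz_i$ is $\frac12\theta(c,c)$. The theta
class is represented by the Betti form $\sum_l dp_l\wedge dq_l$, which is
the Chern form of its standard metric. Consequently, for $c,c'\in V$,
\begin{equation}\label{eq:hain}
\Theta(c,c'):=\sum_{j,k\leq r}c_jc'_k\,\Theta_{jk}
\quad\text{represents}\quad\theta(c,c')\quad\text{on }P^\ct.
\end{equation}

\emph{The expansion of periods} (see \cite[Chapter III]{Fay} and
\cite{ABBF}) takes place in a small chart of $\oM_{g,n}$ centered at a
stable curve. Let $t_e$ be the smoothing parameters of its non-separating
nodes, so that $\Delta=\{\prod t_e=0\}$. Choose the symplectic basis so
that their vanishing cycles have classes $\sum_lv_{el}A_l$, with
$0\neq v_e\in\ZZ^g$. Then the $\omega_l$ extend to a frame of $\EE$, and
\begin{equation}\label{eq:periods}
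\tau=\sum_e\frac{\log t_e}{2\pi\ii}\,v_ev_e^T+\tau^0,\qquad
w_j=\sum_e\frac{\log t_e}{2\pi\ii}\,k_{ej}v_e+w_j^0,
\end{equation}
with $k_{ej}\in\ZZ$ and with $\tau^0$, $w^0_j$ holomorphic on the chart.
Indeed, integrate a differential term by term across a neck $zz'=t$. The
result is a holomorphic function plus $\pm\frac{\log t}{2\pi\ii}$ times
the period along the vanishing cycle, and this period is zero for a
separating node.

At the center of the chart, $\im\tau^0$ is positive definite on the common
kernel of the $v_e$, where it computes the area. Rescaling the $t_e$ adds
to it an arbitrarily large multiple of $\sum v_ev_e^T$. After rescaling
and shrinking we may thus assume that $\tau^0$ and $w_j^0$ are bounded,
that $\im\tau^0$ is uniformly positive definite, and that
$s_e:=-\frac1{2\pi}\log|t_e|>0$. We fix a finite cover by such charts and
a subordinate partition of unity.

\subsection{Non-separating nodes}

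\begin{Lemma}\label{lem:mumford}
Let $E$ be a vector bundle of rank $k$ with $c(E)c(E^\vee)=1$, and let
$-\xi$ be the Chern class of a line subbundle. Then $\xi^{2k}=0$, and
$\xi^{2k-1}$ is a multiple of $c_k(E)$.
\end{Lemma}

\begin{proof}
The quotient bundle $Q$ has rank $k-1$ and satisfies
$c(Q)c(Q^\vee)=(1-\xi^2)^{-1}$. Hence $\xi^{2k}=0$ and
$\xi^{2k-2}=\pm c_{k-1}(Q)^2$. Moreover $c_k(E)=-\xi\,c_{k-1}(Q)$.
\end{proof}

The next lemma refines the well-known vanishing of $\lambda_g=c_g(\EE)$ on
$\Delta$. We patch connections, in the spirit of \cite{GP}.

\begin{Lemma}\label{lem:support}
The class $\xi^{2g-1}$ is represented by a smooth closed form $\Xi$ on $P$
with compact support in $P^\ct$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:mumford} it suffices to represent $c_g(\EE^\vee)$ by a
form that vanishes near $\Delta$. On each chart take the connection on
$\EE^\vee$ for which the $A$-periods form a parallel frame. Glue these
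connections by the partition of unity. Near a point of $\Delta$, the
period along the vanishing cycle of a chosen non-separating node is a
nowhere zero section of $\EE^\vee$. In every chart containing the point it
is a constant combination of the $A$-periods. So it is parallel for the
glued connection, and the determinant of the curvature vanishes near the
point.
\end{proof}

Let $\rho=-\log\|1_\Delta\|^2$, where $1_\Delta$ is the canonical section
of $\cO(\Delta)$ and the smooth metric is scaled so that $\rho\geq2$. Then
$\rho$ is a proper function on $P^\ct$, and $dd^c\rho$ extends smoothly to
$P$. In a chart $\rho=4\pi\sum s_e+O(1)$. For finer versions of the
following estimate on $\varphi_j$ see \cite{ABBF} and \cite{BHJ}.

\begin{Lemma}\label{lem:growth}
On $P^\ct$ we have $\alpha=\alpha_0+dd^cu$ and $\sigma=\sigma_0+dd^cf$.
Here $\alpha_0$ and $\sigma_0$ are smooth closed $(1,1)$-forms on $P$, the
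form $\alpha_0$ represents $\xi$, and $u=O(\log\rho)$ and $f=O(\rho)$ are
smooth functions on $P^\ct$.
\end{Lemma}

\begin{proof}
By \eqref{eq:periods} the eigenvalues of $\im\tau$ are bounded away from
zero and are $O(\rho)$. So the logarithms of the metrics $h$ on $\cO(-1)$
and $\det\im\tau$ on $\det\EE$ differ from those of smooth metrics by
$O(\log\rho)$. This settles $\alpha$ and $\Lambda$.

It remains to treat $\Theta_{jj}$. In a chart put
$\phi=\varphi_j-\sum_ek_{ej}^2s_e$. Then $\Theta_{jj}=4\pi\,dd^c\phi$ off
$\Delta$ by \eqref{eq:betti}. Since $\varphi_j$ is the maximum of
$2y\cdot\im w_j-y^T(\im\tau)y$ over $y\in\RR^g$, we get
\[
\phi=\max_{y\in\RR^g}\Bigl(2y\cdot\im w_j^0-y^T(\im\tau^0)y
-\sum_es_e\,(v_e\cdot y-k_{ej})^2\Bigr).
\]
Thus $\phi$ is bounded above, and taking $y=0$ shows that $\phi=O(\rho)$.
Taking $y$ with $v_e\cdot y=k_{ej}$ shows that $\phi$ is bounded near any
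point at which only $t_e$ vanishes.

On the overlap of two charts, the difference of the two functions $\phi$
is therefore pluriharmonic off $\Delta$ and bounded near the smooth points
of $\Delta$. It extends pluriharmonically across these points, and then
across the remaining set of codimension two. If $f_j$ is obtained by
gluing the functions $4\pi\phi$ with the partition of unity, it follows
that $f_j=O(\rho)$ and that $\Theta_{jj}-dd^cf_j$ extends smoothly.
\end{proof}

\subsection{Stokes' theorem}

The following lemma combines the arguments of Chern, Levine and Nirenberg
(\cite{CLN}) and of Gaffney (\cite{Gaf}).

\begin{Lemma}\label{lem:stokes}
Let $(W,\kappa)$ be a compact K\"ahler manifold of dimension $d$ and let
$U\subset W$ be open. Let $\rho\colon U\to[2,\infty)$ be smooth and
proper, and suppose that $dd^c\rho$ extends smoothly to $W$. Let
$\sigma=\sigma_0+dd^cf$ be a closed semipositive $(1,1)$-form on $U$, with
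$\sigma_0$ smooth on $W$ and $f=O(\rho)$ smooth on $U$. Call a smooth form
on $U$ bounded if it is bounded for the metric $K=\kappa+\sigma$. Then:
\begin{itemize}
\item[i)] $\int_UK^d<\infty$.
\item[ii)] $\int_Ud\gamma=0$ if the $(2d-1)$-form $\gamma$ and its
differential are bounded.
\item[iii)] $\int_Udd^cu\wedge T=0$ if $u=O(\log\rho)$ is smooth, $dd^cu$
is bounded, and $T$ is a closed bounded form of type $(d-1,d-1)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Choose smooth non-increasing functions $\chi$ and $\tilde\chi$ on
$[0,\infty)$ such that $\chi=1$ on $[0,1]$, $\chi=0$ on $[2,\infty)$,
$\tilde\chi'\leq-1$ on $[1,2]$, and $\tilde\chi=0$ on $[3,\infty)$. The
functions $\chi_R=\chi(\rho/R)$ have compact support and increase to $1$
as $R\to\infty$. Let $\varepsilon_R$ be the semipositive form equal to
$R^{-2}d\rho\wedge d^c\rho+R^{-1}\kappa$ on $\{R\leq\rho\leq2R\}$ and to
zero elsewhere. Then, with $C$ independent of $R$,
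\begin{equation}\label{eq:cutoff}
\pm dd^c\chi_R\leq C\varepsilon_R,\qquad
d\chi_R\wedge d^c\chi_R\leq C\varepsilon_R.
\end{equation}
Let $S=K^k\wedge\kappa^{d-1-k}$, and suppose that
$\int_U\kappa\wedge S<\infty$, as is the case for $k=0$. Stokes' theorem
for compactly supported forms gives
\[
-\frac1R\int_U\tilde\chi'(\rho/R)\,d\rho\wedge d^c\rho\wedge S
=\int_U\tilde\chi(\rho/R)\,dd^c\rho\wedge S=O(1),
\]
and hence
\begin{equation}\label{eq:mass}
\int_U\varepsilon_R\wedge S=O(1/R).
\end{equation}
As $f=O(R)$ on the support of $\chi_R$, we deduce that
\[
\int_U\chi_R\,\sigma\wedge S
=\int_U\chi_R\,\sigma_0\wedge S+\int_Uf\,dd^c\chi_R\wedge S=O(1).
\]
So $\int_UK\wedge S<\infty$. By induction on $k$ we obtain i), and also
\eqref{eq:mass} for $S=K^{d-1}$. In view of \eqref{eq:cutoff}, the latter
implies that $\|d\chi_R\|_{L^2}^2$ and $\|dd^c\chi_R\|_{L^1}$ are $O(1/R)$
in the metric $K$. Therefore
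\begin{gather*}
\int_U\chi_R\,d\gamma=-\int_Ud\chi_R\wedge\gamma=O(R^{-1/2}),\\
\int_U\chi_R\,dd^cu\wedge T=\int_Uu\,dd^c\chi_R\wedge T=O(R^{-1}\log R).
\end{gather*}
Dominated convergence gives ii) and iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Choose a smooth projective variety $W$ with a generically finite morphism
onto $\oY$. For instance, pull $\oY$ back to a finite projective cover of
$\oM_{g,n}$ (\cite{Loo}) and resolve a component. Let $U$ be the preimage
of $P^\ct$. Integrals over $U$ are integrals over $Y$ multiplied by the
degree of the morphism. By Lemma~\ref{lem:growth}, we can apply
Lemma~\ref{lem:stokes} to the pullbacks of $\rho$ and of the form
\eqref{eq:sigma}. Invariant forms are bounded because $K\geq\sigma$, and
smooth forms on $P$ are bounded because $K\geq\kappa$.

Propositions~\ref{prop:form} and~\ref{prop:wick} and part ii) of the lemma
give
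\[
\vol(\cH)=\frac{2(2\pi\ii)^{2g}}{(2g-2+n)!}
\int_Y\alpha^{2g-1}\wedge\det(\Theta_{jk}).
\]
We may replace $\alpha$ by $\alpha_0$ by part iii), applied to
$T=\sum_l\alpha^l\wedge\alpha_0^{2g-2-l}\wedge\det(\Theta_{jk})$. We may
then replace $\alpha_0^{2g-1}$ by $\Xi$ by part ii), since the difference
is exact on $P$. Finally $\Xi$ has compact support in $P^\ct$, where
$\det(\Theta_{jk})$ represents $\det\theta$ by \eqref{eq:hain}. So the
integral equals $\int_{\oY}\xi^{2g-1}\det\theta$.
\end{proof}

\section{From theta classes to $\psi$-classes}\label{sec:psi}

In this section we deduce Theorem~\ref{thm:main} from
Theorem~\ref{thm:det} and the following two identities.

\begin{Prop}\label{prop:psi}
For every $1\leq i\leq n$,
\begin{align}
\int_{\oY}\xi^{2g-1}\prod_{j\neq i}\psi_j
&=-(m_i+1)\int_{\oY}\xi^{2g-2}\prod_{j=1}^n\psi_j\,,\label{eq:first}\\
\int_{\oY}\xi^{2g-1}\det\theta&=\int_{\oY}\xi^{2g-1}\det\Psi\,.\label{eq:second}
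\end{align}
\end{Prop}

In both cases the difference of the two sides is supported on the
boundary, and it vanishes by the same dimension count.

\subsection{Rational components at the boundary}

We use only the elementary properties of twisted differentials
(cf.\ \cite{BCGGM}), which we recall. Write a point
$(X,z_1,\dots,z_n,[\omega])$ of $\oY$ as the limit of a holomorphic family
$(X_t,\omega_t)$ in $\cH$ over a punctured disc, with $\omega_t\to\omega$.
For each component $C$ of $X$ there is an integer $k\ge0$ such that
$t^{-k}\omega_t$ converges to a non-zero meromorphic differential
$\omega_C$ on the normalization of $C$. It has the following properties.
\begin{itemize}
\item[a)] Either $\omega|_C=0$ or $\omega|_C=\omega_C$. Away from the
nodes, the divisor of $\omega_C$ is $\sum_{z_i\in C}m_iz_i$.
\item[b)] The orders on the two branches of a node add up to $-2$. This is
the argument principle on the neck, where $\omega_t$ has no zeros.
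\item[c)] The residue of $\omega_C$ at a separating node is zero, since
the vanishing cycle is null-homologous in $X_t$.
\end{itemize}

\begin{Lemma}\label{lem:rational}
Let $Z\subset\oY$ be an irreducible closed subvariety with
$\xi^{2g-2}\cap[Z]\neq0$. Suppose that, at its generic point, $\omega$
vanishes identically on some component of $X$. Then $X$ has a smooth
rational component $C$, with only separating nodes, such that the set $I$
of markings on $C$ satisfies $|I|\geq2$ and every monomial of degree
$|I|-1$ in the classes $\psi_i$, $i\in I$, annihilates $[Z]$.
\end{Lemma}

\begin{proof}
After passing to a finite cover, $Z$ maps to the product of the moduli
spaces of the pointed normalized components of $X$. Let $X'$ be the union
of the components on which $\omega$ is not identically zero. Let $g'$ be
the sum of the arithmetic genera of its connected components. The
differential $\omega$ has no pole where $X'$ meets the rest of $X$. Hence
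$\cO(-1)$ lies in the Hodge bundle of $X'$, a subbundle of $\EE$ of rank
$g'$. This holds generically, and so on all of $Z$. By Mumford's relation
and Lemma~\ref{lem:mumford} we have $\xi^{2g'}=0$ on $Z$, which forces
$g'=g$.

Now $g-g'$ is the sum of the geometric genera of the components outside
$X'$ and of the first Betti number of the dual graph in which each
connected component of $X'$ is contracted. So every component on which
$\omega$ vanishes is smooth and rational, and all its nodes are
separating.

Start at such a component $C$. If $\omega_C$ is regular at one of its
nodes, cross this node. By b) the differential on the next component has a
pole of order at least two there, so $\omega$ vanishes on that component
by a). We never cross back, and the nodes crossed are separating, so the
process stops. We may therefore assume that $\omega_C$ has a pole at every
node of $C$.

By c) we have $\omega_C=d\phi$ for a rational function $\phi$ on $C$, of
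degree at most $2g$. Its poles are the nodes, and its other critical
points are among the $z_i$, $i\in I$. At least two of the values
$\phi(z_i)$ are distinct. Otherwise $\phi$ would be a power of a
coordinate plus a constant, and $C$ would have one node and at most one
marking, contradicting stability. We normalize two of the values to $0$
and $1$ by an affine transformation. By Riemann's existence theorem, the
other $|I|-2$ values determine the pointed curve $C$ up to finitely many
choices. So the image of $Z$ in the moduli space of $C$ has dimension at
most $|I|-2$. The classes $\psi_i$, $i\in I$, are pulled back from this
image.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:psi}]
On $\oY$ the differential vanishes to order at least $m_i$ at $z_i$. Its
Taylor coefficient of order $m_i$ is thus a section of
$\cO(1)\otimes\mathcal L_i^{m_i+1}$. By a) this section vanishes only
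where $\omega$ is identically zero on the component containing $z_i$. So
$(\xi+(m_i+1)\psi_i)\cap[\oY]$ is a combination of subvarieties $Z$ along
which $\omega$ vanishes on a component. By Lemma~\ref{lem:rational} each
of them is annihilated by $\xi^{2g-2}\prod_{j\neq i}\psi_j$, because the
product omits at most one index of $I$. This proves \eqref{eq:first}.

For \eqref{eq:second}, consider $M_s=(1-s)\Psi+s\theta$. By
\eqref{eq:theta},
\[
\frac d{ds}\det M_s=-\sum_{\delta:\ \ell_\delta\neq0}
\delta\cdot\ell_\delta^T\operatorname{adj}(M_s)\,\ell_\delta\,,
\]
and $\ell_\delta^T\operatorname{adj}(M_s)\ell_\delta$ is a rational
multiple of the determinant of $M_s$ on $\ker\ell_\delta$, taken in any
basis. It therefore suffices to show that
\begin{equation}\label{eq:minor}
\int_Z\xi^{2g-1}\det\bigl(M_s|_{\ker\ell_\delta}\bigr)=0
\end{equation}
for every irreducible component $Z$ of $\oY\cap\delta$. A stable
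differential is regular on both branches of a separating node. By a) and
b), $\omega$ must then vanish identically on one of the two adjacent
components. We may assume that $\xi^{2g-2}\cap[Z]\neq0$, and we take $C$
and $I$ from Lemma~\ref{lem:rational}.

Let $V_I\subset V$ be the subspace of vectors supported on $I$. It has
dimension $|I|-1$. It lies in $\ker\ell_\delta$, since the points of $I$
are all on the same side of the node. All stable differentials vanish on
$C$, so the Abel--Jacobi image of $z_j-z_k$ is zero for $j,k\in I$. Hence
for $c\in V_I$ the forms $\sum_{j\le r}c_j\,dp_j$ and
$\sum_{j\le r}c_j\,dq_j$ vanish on $Z\cap P^\ct$, and so does
$\Theta(c,c')$ for every $c'\in V$. By Lemma~\ref{lem:support} and
\eqref{eq:hain}, every multiple of $\xi^{2g-1}\theta(c,c')$ then has
integral zero over $Z$.

Compute \eqref{eq:minor} in a basis of $\ker\ell_\delta$ that begins with
a basis of $V_I$. We have just seen that $\theta$ can be dropped from the
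first $|I|-1$ rows. The remaining entries of these rows are linear
combinations of the $\psi_j$ with $j\in I$. So the integral vanishes by
Lemma~\ref{lem:rational}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The matrix of $\Psi$ is obtained from
$\operatorname{diag}(\psi_1,\dots,\psi_{n-1})$ by adding $\psi_n$ to every
entry. Hence $\det\Psi=\sum_i\prod_{j\neq i}\psi_j$. Since
$\sum_i(m_i+1)=2g-2+n$, Proposition~\ref{prop:psi} gives
\[
\int_{\oY}\xi^{2g-1}\det\theta
=-(2g-2+n)\int_{\oY}\xi^{2g-2}\prod_{j=1}^n\psi_j\,.
\]
Substituting this into Theorem~\ref{thm:det} yields the first formula. The
second follows from \eqref{eq:first}.
\end{proof}

\begin{Ex}
As a check on the constants, take $g=1$ and $\mu=(0,\dots,0)$. Then
$\oY=\oM_{1,n}$, $\xi=-\lambda_1$ and
$\int\lambda_1\psi_2\cdots\psi_n=(n-1)!/24$. The theorem gives the known
volume $\pi^2/3$ for every $n$.
\end{Ex}

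\end{document}
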